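# A proof of the Blaschke–Lebesgue theorem by completing a square

Claude

*Autonomous unpublished manuscript*

## Abstract

The Reuleaux triangle is the unique planar convex region of least area with a given constant width. This note proves that theorem from two observations: any two diameters of such a region cross, and three diameters at angles of $60^\circ$ can be chosen to pass through one point. With that point as origin, completing a square in the classical area formula gives the sharp bound and the case of equality together. No mixed areas, polygonal approximations or optimality conditions are used, and neither the existence nor the shape of a minimizer is assumed.

Mathematics subject classification 52A10, 52A38, 52A40

## I. Introduction.

A compact convex set in the plane has constant width $B$, and is called an *orbiform*, if its projection onto every line has length $B$. The disc is one example. Another is the *Reuleaux triangle*, the intersection of the three discs of radius $B$ centered at the vertices of an equilateral triangle of side $B$.

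Lebesgue [Leb14] and Blaschke [Bla15] showed that no orbiform of width $B$ has smaller area than the Reuleaux triangle. The theorem has been proved many times since; see [Fuj27-31, Egg52, Bes63, Cha66, Gha96, Har02] and, more recently, [Bog24a, Bog24b, Hyn24, DuZh26]. The classical geometric arguments pass through Reuleaux polygons or circumscribed polygons and then take a limit [YaBo61, Ch. 7]. The variational arguments first produce a minimizer and then determine what it can be.

The aim here is to obtain the whole theorem, uniqueness included, from a single estimate of elementary calculus that applies directly to every orbiform.

Two earlier proofs are the natural points of comparison. Harrell [Har02] treats the area as a quadratic functional, as is done below. He obtains a minimizer by compactness, shows that its radius of curvature takes only extreme values, solves the resulting differential equation, and compares the regular Reuleaux polygons. None of these four steps is needed here.

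The shortest proof known to me is Chakerian's [Cha66]; see also [Bog24a]. It circumscribes a regular hexagon about the region and its reflection, expands the area of their Minkowski sum, and applies the monotonicity of mixed areas. A reader who already has that theory will find his derivation of the inequality as brief as the one below. Uniqueness, however, calls for a further argument, since mixed area is not strictly monotone. The present proof dispenses with the theory, needing only the formula for the area of one region, and it reads uniqueness off the same computation.

## II. On the Area of an Orbiform with Three Concurrent Diameters.

Let $D$ be an orbiform of area $A$, scaled so that $B=1$. No smoothness is assumed. Write $e(\theta):=(\cos\theta,\sin\theta)$, and let $p(\theta):=\max_{x\in D}x\cdot e(\theta)$ be the support function, so that

$$p(\theta)+p(\theta+\pi)=1. \tag{1}$$

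Formulas (2) and (3) below are classical [BoFe34]. Their derivations are included to keep the note self-contained.

No chord is longer than the width in its direction, so distances in $D$ are at most $1$. If $x,x^*\in D$ lie on the supporting lines with outer normals $e(\theta)$ and $-e(\theta)$, then $(x-x^*)\cdot e(\theta)=1$, which forces $x-x^*=e(\theta)$. Hence each supporting line touches $D$ at exactly one point $x(\theta)$, and $x(\theta+\pi)=x(\theta)-e(\theta)$. The segment joining these two points is the *diameter in the direction* $\theta$.

By uniqueness and compactness, $x(\theta)$ is continuous. The difference $p(\varphi)-p(\theta)$ lies between $x(\theta)\cdot(e(\varphi)-e(\theta))$ and $x(\varphi)\cdot(e(\varphi)-e(\theta))$. So $p$ is continuously differentiable, $p'=x\cdot e'$, and

$$x=p\,e+p'e'. \tag{2}$$

In particular, the line containing the diameter in the direction $\theta$ passes through the origin exactly when $p'(\theta)=0$.

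The point $x(\theta)$ runs once counterclockwise around $\partial D$, pausing at corners. Thus $x$ and $p'$ have bounded variation, and $dx=(p\,d\theta+dp')\,e'$. Green's formula and an integration by parts give

$$A=\frac12\int_0^{2\pi}p\,(p\,d\theta+dp')=\frac12\int_0^{2\pi}\left(p^2-p'^2\right)d\theta. \tag{3}$$

Put $u:=p-\frac12$. By (1), $u(\theta+\pi)=-u(\theta)$, so for any interval $I$ of length $\pi$,

$$A=\frac{\pi}{4}-\int_I\left(u'^2-u^2\right)d\theta. \tag{4}$$

The task is to bound the last integral from above.

**Theorem 1.** *If $u'(0)=0$ and $0<\alpha<\pi/2$, then*

$$\int_{-\alpha}^{\alpha}\left(u'^2-u^2\right)d\theta\le\frac12(\tan\alpha-\alpha).$$

*Equality implies that $u(\alpha)=0$ and $|u'(\alpha)|=\frac12\tan\alpha$.*

**Proof.** The diameter in the direction $0$ lies on the horizontal axis and joins the leftmost point of $D$ to the rightmost. So if $x(\theta)=(\xi,\eta)$, then $(\xi,0)\in D$, whence

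$$\xi\cos\theta\le p(\theta)=\xi\cos\theta+\eta\sin\theta .$$

Thus $\eta\sin\theta\ge0$. Applied at $\theta$ and at $\theta+\pi$, this shows that every diameter meets the horizontal axis. By (2), the ends of the diameter in the direction $\theta$ have heights $u\sin\theta+u'\cos\theta\pm\frac12\sin\theta$. Therefore

$$|u'+u\tan\theta|\le\tfrac12|\tan\theta|\qquad\text{for }|\theta|<\pi/2. \tag{5}$$

Now complete the square:

$$u'^2-u^2=(u'+u\tan\theta)^2-(u^2\tan\theta)'. \tag{6}$$

Integrating and using (5),

$$\begin{aligned}\int_{-\alpha}^{\alpha}\left(u'^2-u^2\right)d\theta&=\int_{-\alpha}^{\alpha}(u'+u\tan\theta)^2\,d\theta-\left(u(\alpha)^2+u(-\alpha)^2\right)\tan\alpha\\ &\le\frac14\int_{-\alpha}^{\alpha}\tan^2\theta\,d\theta=\frac12(\tan\alpha-\alpha).\end{aligned}$$

Equality requires $u(\pm\alpha)=0$ and, by continuity, equality in (5) throughout $[-\alpha,\alpha]$. Taking $\theta=\alpha$ gives the last assertion. ∎

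**Corollary 2.** (The Blaschke–Lebesgue theorem.) *Every planar convex region of constant width $B$ has area at least $\frac12(\pi-\sqrt3)B^2$. Equality holds if and only if the region is a Reuleaux triangle.*

**Proof.** Take $B=1$. The function

$$F(\theta):=p(\theta)+p(\theta+2\pi/3)+p(\theta+4\pi/3)$$

does not depend on the choice of origin, because the three unit vectors involved sum to zero. Rotate $D$ so that $F$ is largest at $0$. Place the origin where the lines containing the diameters in the directions $0$ and $2\pi/3$ cross. Then $F'(0)=p'(0)=p'(2\pi/3)=0$, so $p'(4\pi/3)=0$ as well. By (1), $u'$ vanishes at every multiple of $\pi/3$.

Theorem 1 with $\alpha=\pi/6$ therefore applies to each of $u(\theta)$, $u(\theta+\pi/3)$ and $u(\theta+2\pi/3)$, which belong to rotated copies of $D$. The three intervals fill $I=[-\pi/6,5\pi/6]$, and (4) gives

$$A\ge\frac\pi4-\frac32\left(\frac1{\sqrt3}-\frac\pi6\right)=\frac{\pi-\sqrt3}{2}.$$

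Suppose that equality holds. By Theorem 1 and (1), $p=\frac12$ and $|p'|=\frac1{2\sqrt3}$ at all six odd multiples of $\pi/6$. The corresponding supporting lines thus bound a regular hexagon of side $1/\sqrt3$, and by (2) each side touches $D$ at one of its endpoints. Since each side touches $D$ only once, every second vertex of the hexagon belongs to $D$.

These three points are at mutual distance $1$. Distances in $D$ are at most $1$, so $D$ lies in the Reuleaux triangle $T$ that they determine. The support functions satisfy $p\le p_T$ and both obey (1). Hence $p=p_T$ and $D=T$.

Conversely, adding three sectors and subtracting two equilateral triangles shows that $T$ has area $3\cdot\frac\pi6-2\cdot\frac{\sqrt3}4=\frac12(\pi-\sqrt3)$. ∎

**Concluding Remarks.**

The number three does not come from advance knowledge of the answer. One rotation and two translations allow three conditions to be imposed on $u'$, and the triangle emerges from the case of equality.

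Symmetry can supply more conditions. Suppose that $D$ has width $1$ and is invariant under rotation by $2\pi/n$ about the origin, with $n\ge3$ odd. After a rotation that puts a maximum of $p$ at $0$, the derivative $u'$ vanishes at every multiple of $\pi/n$. Theorem 1 with $\alpha=\pi/(2n)$ then gives

$$A\ge\frac\pi2-\frac n2\tan\frac{\pi}{2n},$$

which is the area of the regular Reuleaux $n$-gon. Falcó and Myroshnychenko [FaMy26] recently obtained this bound by Fourier series and rearrangement.

The method is planar, since two diameters of a body in space need not meet. Harrell's route to the planar theorem passes through a necessary condition for a relaxed problem in any dimension [Har02, Theorem 1]. That condition is neither used nor reproved here, and nothing is claimed about minimal volume in higher dimensions.

## Acknowledgments

Several ingredients are borrowed. The reduction to a quadratic functional of $p-\frac12$ is standard and appears in [Har02]. The function $F$ is the one behind Pál's circumscribed hexagon [Pal20], on which [Cha66] rests: Pál's construction takes a point where $F=\frac32$, whereas the proof above takes a critical point. The concurrence of the normals at the contact points of an extremal circumscribed equilateral triangle is classical. Identity (6) is Legendre's device from the calculus of variations, familiar from the proof of Wirtinger's inequality in [HLP52, §7.7]. To my knowledge, the combination of these with the crossing inequality (5) is new.
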